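\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Complete Ends of Affine Maximal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the affine Bernstein problem for surfaces with compact boundary. For an end of a locally strongly convex affine maximal surface in $\R^3$, we show that Euclidean and affine completeness are equivalent and that either one forces the Weierstrass data to be meromorphic at infinity. Neither embeddedness nor a growth condition is assumed. As a consequence, the Hessian of a locally strongly convex solution of the affine maximal surface equation outside a disc is asymptotic to $A$ or to $A/\log^2|x|$, for some positive definite matrix $A$.
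\end{abstract}

\section{Introduction}

A locally strongly convex surface of $\R^3$ is called {\it affine maximal} when it is a critical point of the affine area. For the graph of a function $u$ with $D^2u>0$, this is the fourth order equation
\begin{equation}\label{AM}
\sum_{i,j}U^{ij}\,\partial_i\partial_j(\det D^2u)^{-3/4}=0,
\end{equation}
where $(U^{ij})$ is the cofactor matrix of $D^2u$. Chern \cite{Chern} conjectured that entire solutions are quadratic, and Calabi \cite{Calabi82} that the elliptic paraboloid is the only affine maximal surface with complete affine metric. The first conjecture was proved, for all Euclidean complete surfaces, in \cite{TW00}, and the second in \cite{LJ} and \cite{TW02}.

For second order equations, theorems of this kind have versions at infinity. The behavior of solutions outside a compact set is known for the minimal surface equation \cite{Bers} and for $\det D^2u=1$ (\cite{FMM}, \cite{CL}). For \eqref{AM}, the study of ends was begun in \cite{GMM}, assuming a good behavior of the co-normal map at infinity. It was continued in the theory of complete {\it affine maximal maps} (\cite{AMM09}, \cite{AMM11}), which admits a compact singular set. There an end is called {\it regular} if its Weierstrass data extend meromorphically, and {\it irregular} otherwise. Regularity is automatic for improper affine spheres \cite{Martinez}. In general it is a hypothesis, both in the extended Bernstein theorem of \cite{AMM11} and in the Osserman-type inequality of \cite{Matsumoto}. As far as we know, it has remained undecided whether irregular complete ends exist, and how an arbitrary exterior solution of \eqref{AM} behaves.

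In this work we answer both questions. We prove that an affine maximal end is Euclidean complete if and only if it is affine complete, and that it is then regular, with an explicit normal form. In particular, for every solution of \eqref{AM} outside a compact subset of the plane there is a positive definite matrix $A$ such that
$$
D^2u(x)=A+O(|x|^{-1})\qquad\text{or}\qquad D^2u(x)=\frac{A+o(1)}{\log^2|x|}.
$$
Both cases occur, and the error term in the first one is optimal. The proofs do not use the theorems for surfaces without boundary, which are thus obtained again.

Our main tool is the representation of the surface by its harmonic co-normal field through Lelieuvre's formulas. For affine complete ends we combine it with theorems of Huber and a standard rescaling argument. For Euclidean complete ends we adapt a strategy of Meeks and P\'erez \cite{MP}, who deduced the conformal type of a minimal end from the finiteness of its plane sections. The role of those sections is played here by shadow boundaries, whose finiteness we prove by integral geometry.

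Section 2 collects the classical facts that we need. In Section 3 we classify the regular ends and give examples. Sections 4 and 5 show that affine complete and Euclidean complete ends, respectively, are regular. The last section contains the main result (Theorem \ref{main}) and its form for exterior solutions (Theorem \ref{exterior}).

\section{Preliminaries}

\noindent{\bf Notation.} We write $[V_1,V_2,V_3]$ for the determinant of three vectors. Numerical subscripts on $q$ and $\nu$ indicate components, and variables in subscripts indicate derivatives. All surfaces are smooth, and $C$ is a constant that may change from line to line.

\medskip

Let $q$ be a locally strongly convex immersion of a surface in $\R^3$. Denote by $n$ the unit normal for which the second fundamental form $\mathrm{II}$ is positive, and by $k_1,k_2$ the principal curvatures. The {\it affine metric} and the {\it co-normal} field are
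$$
g=(k_1k_2)^{-1/4}\,\mathrm{II},\qquad \nu=(k_1k_2)^{-1/4}\,n .
$$
For the graph of $u$ they are
\begin{equation}\label{graph}
g=w\,D^2u,\qquad \nu=w\,(-\nabla u,1),\qquad w=(\det D^2u)^{-1/4}.
\end{equation}
One has $\Delta_g\nu=-2H\nu$, where $H$ is the affine mean curvature, and the surface is affine maximal exactly when $\nu$ is harmonic. In a suitably oriented conformal coordinate $z=s+it$ for $g$,
\begin{equation}\label{Lelieuvre}
g=F|dz|^2,\qquad F=[\nu,\nu_s,\nu_t]>0,\qquad q_s=\nu\times\nu_t,\qquad q_t=-\nu\times\nu_s .
\end{equation}
Conversely, a harmonic field with $F>0$ defines locally, by \eqref{Lelieuvre}, an affine maximal surface with co-normal $\nu$ (see \cite{Calabi88}, \cite{LSZ}). Replacing $\nu$ by $L\nu$, with $\det L>0$, replaces $q$ by $(\det L)L^{-T}q$. We call this a {\it linear change of coordinates}. If $\nu=\Re\Phi$ with $\Phi$ holomorphic, then \eqref{Lelieuvre} integrates to
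\begin{equation}\label{Weierstrass}
q=-\frac12\left(\Re\Phi\times\Im\Phi+\Im\int\Phi\times d\Phi\right).
\end{equation}

From now on $\nu$ is harmonic, so that $\varphi=\nu_z$ is holomorphic. Since $[\nu,\varphi,\bar\varphi]=iF/2$, we can write
\begin{equation}\label{structure}
\varphi_z=a\varphi+c\bar\varphi+b\nu ,
\end{equation}
and differentiating the determinant gives $a=(\log F)_z$. Differentiating \eqref{structure} with respect to $\bar z$ gives the compatibility equations
\begin{equation}\label{compatibility}
a_{\bar z}=-|c|^2,\qquad c_{\bar z}=-\bar a c-b,\qquad b_{\bar z}=-c\bar b .
\end{equation}
Hence $\log F$ is superharmonic, and the curvature measure of $g$ is $2|c|^2ds\,dt\geq0$.

We shall use the following three results.

\begin{theorem}[Huber \cite{Huber57}, \cite{Huber66}]\label{Huber}
A complete connected oriented Riemannian surface without boundary, with non-negative curvature outside a compact set, is conformally a compact Riemann surface minus finitely many points. Its curvature measure $\mu$ has finite total variation. If the surface is $\C$ with the metric $F|dz|^2$, then $\log F$ is a logarithmic potential of $\mu$, that is,
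$$
(\log F)_z=-\frac1{2\pi}\int\frac{d\mu(\zeta)}{z-\zeta}.
$$
\end{theorem}

\begin{theorem}[Meeks and P\'erez \cite{MP}]\label{finitetype}
Let $f$ be a non-constant harmonic function on $\{1\le|z|<R\}$ whose zero set has finitely many ends. If $R=\infty$, then $f_z\,dz$ extends meromorphically to $\infty$. If $R<\infty$, then $f$ has angular limits at almost every point of $|z|=R$.
\end{theorem}

\begin{theorem}[see {\cite[Chapter XIV]{Zygmund}}]\label{angular}
Let $\Psi$ be holomorphic in the unit disc. At almost every boundary point $\zeta$ the following statements hold.
\begin{enumerate}
\item (Plessner) Either $\Psi$ has a finite angular limit at $\zeta$, or it maps every Stolz triangle at $\zeta$ onto a dense subset of $\C$.
\item (Marcinkiewicz--Zygmund, Spencer) $\Psi$ has a finite angular limit at $\zeta$ if and only if $|\Psi'|^2$ is integrable over the Stolz triangle at $\zeta$ of a given fixed shape.
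\end{enumerate}
\end{theorem}

\section{Regular ends: classification and examples}

An {\it end} is a locally strongly convex affine maximal immersion $q$ of $E=S^1\times[0,\infty)$. It is {\it affine complete} if every divergent path has infinite length for $g$, and {\it Euclidean complete} if the same holds for $dq\cdot dq$. These notions, and those below, depend only on a neighborhood of infinity, and we shall pass to smaller neighborhoods freely.

Conformally, $E=\{1\le|z|<R\}$ with $R\le\infty$. We put $z=e^{\tau+i\theta}$ and $r=|z|$, so that \eqref{Lelieuvre} holds also in the coordinates $(\tau,\theta)$.

\begin{definition}
An end is {\rm regular} if $R=\infty$ and $\nu_z$ has at most a pole at infinity. A regular end is {\rm standard of multiplicity $m\geq1$} if, after a linear change of coordinates,
\begin{equation}\label{standard}
\nu_1+i\nu_2=-z^m+O(\tau r^{m-1}),\qquad \nu_3=\ell+O(r^{-1}),\qquad \ell=\alpha\tau+\beta,
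\end{equation}
where either $\alpha>0$, or $\alpha=0$ and $\beta>0$.
\end{definition}

\subsection{The normal form}

\begin{proposition}\label{normalform}
A regular end that is affine complete or Euclidean complete is standard.
\end{proposition}

\begin{proof}
Let $V$ be the three-dimensional space spanned by the components of $\nu$. Each non-zero $f\in V$ has an expansion $f=\sum_{j\le d}f_j$, where $f_0$ is a combination of $1$ and $\tau$ and, for $j\neq0$, $f_j$ is a combination of $e^{j\tau}\cos j\theta$ and $e^{j\tau}\sin j\theta$. If $f_d\ne0$, we call $d\in\mathbb Z$ the degree of $f$ and $f_d$ its leading term. The expansion can be differentiated term by term, and for large $\tau$ it is also valid for complex $\theta$ with $|\Im\theta|\le1$.

After a linear change of coordinates, $\nu_1,\nu_2,\nu_3$ have linearly independent leading terms $l_1,l_2,l_3$. Their degrees $d_1,d_2,d_3$ cannot all be equal. Put $N=d_1+d_2+d_3$ and $l=(l_1,l_2,l_3)$. Then $g=G\,(d\tau^2+d\theta^2)$, where
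\begin{equation}\label{G}
G=W+O(\tau^3e^{(N-1)\tau}),\qquad W=[l,l_\tau,l_\theta].
\end{equation}
When $d_j\neq0$, $l_j$ is a multiple of $e^{d_j\tau}\cos\phi_j$, with $\phi_j=d_j\theta+\mathrm{const}$. Up to the order of the indices and to a non-zero constant factor, $W$ is as follows.
\begin{enumerate}
\item If $d_1=d_2=d\ne0$, then $W=e^{2d\tau}\bigl(l_3-(l_3)_\tau/d\bigr)$.
\item If $d_1=d_2=0$, then $W=(l_3)_\theta$.
\item If the degrees are distinct and $d_3=0$, then
$$
e^{-N\tau}W=d_1d_2\,l_3\sin(\phi_1-\phi_2)+(l_3)_\tau P(\theta),
$$
where $P$ is a trigonometric polynomial.
\item If the degrees are distinct and non-zero, then
$$
e^{-N\tau}W=\sum_{\rm cyclic}d_3(d_2-d_1)\sin(\phi_1+\phi_2-\phi_3).
$$
The three frequencies $N-2d_j$ are distinct, and the sum of any two of them is twice a degree. So their absolute values are distinct as well.
\end{enumerate}
Suppose that the degrees are not of the form $(d,d,0)$ with $d\neq0$. The list shows that
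$$
G=e^{N\tau}\tau^{\epsilon}\,T_\tau(\theta),\qquad \epsilon\in\{0,1\},
$$
where $T_\tau$ converges as $\tau\to\infty$, uniformly for $|\Im\theta|\le1$, to a {\it non-constant} trigonometric polynomial $T$, non-negative on the real line.

Near a zero of $T$, the holomorphic function $T_\tau$ is the product of a monic polynomial of fixed degree, whose roots converge, and a function with a non-vanishing uniform limit. Hence $\log T_\tau\to\log T$ in $L^1(S^1)$. Since $\log G$ is superharmonic,
$$
(\partial_\tau^2+\partial_\theta^2)\log T_\tau\le\epsilon/\tau^2 .
$$
Translating in $\tau$ and passing to the limit, we get $(\log T)''\le0$ as a distribution on the circle. This makes $T$ constant, a contradiction.

So the degrees are $(d,d,0)$ with $d\ne0$. If $d<0$, then $G=O(\tau e^{-2\tau})$ and $q_\tau=\nu\times\nu_\theta=O(\tau e^{-\tau})$. The rays $\theta=\mathrm{const}$ then have finite length in both metrics, which is excluded.

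Thus $d=m\geq1$. A further linear change gives \eqref{standard} with $\ell\not\equiv0$, the sign of $\nu_3$ being chosen so that the change has positive determinant. Now \eqref{G} reads
\begin{equation}\label{Gstandard}
G=m^2r^{2m}\bigl(\ell-\alpha/m+o(1)\bigr),
\end{equation}
and $G>0$ gives the conditions on $\alpha$ and $\beta$.
\end{proof}

\subsection{The shape of a standard end}

We identify the horizontal plane with $\C$ and write $x=q_1+iq_2$, $\eta=\nu_1+i\nu_2$ and $w=\nu_3$. Formulas \eqref{Lelieuvre} become
\begin{equation}\label{components}
\begin{aligned}
x_\tau&=i(w\eta_\theta-w_\theta\eta),&\qquad (q_3)_\tau&=\Im(\bar\eta\,\eta_\theta),\\
x_\theta&=-i(w\eta_\tau-w_\tau\eta),&(q_3)_\theta&=-\Im(\bar\eta\,\eta_\tau).
\end{aligned}
\end{equation}

\begin{proposition}\label{shape}
In the coordinates of \eqref{standard}, a standard end has the following properties.
\begin{enumerate}
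\item It is proper, Euclidean complete and affine complete.
\item Near infinity it is an $m$-sheeted graph over the exterior of a disc, and it is embedded there if and only if $m=1$.
\item If $m=1$ and the end is the graph of $u$, then
$$
D^2u=\frac{I}{\beta^{2}}+O(|x|^{-1})\quad\text{if }\alpha=0,\qquad
D^2u=\frac{I+o(1)}{\alpha^2\log^2|x|}\quad\text{if }\alpha>0 .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Substituting \eqref{standard} in \eqref{components}, we find
$$
x_\tau\sim m\ell z^m,\qquad x_\theta\sim im\ell z^m,\qquad x\sim \ell z^m,
$$
uniformly in $\theta$, where the last relation follows by integration along rays. So $q$ is proper, hence Euclidean complete. Affine completeness follows from \eqref{Gstandard}.

Near infinity, $x$ is a proper local diffeomorphism that winds $m$ times along large circles. It is therefore a connected $m$-sheeted covering of the exterior of a disc. If the end is embedded, the sheets are ordered by height, so the covering is trivial and $m=1$. The converse is clear.

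Let $m=1$. Then $d\eta=-dz+O(r^{-1})|dz|$ and $dw=\alpha\,d\tau+O(r^{-2})|dz|$, while $\nabla u=-\eta/w$ by \eqref{graph}. If $\alpha=0$, we obtain
$$
dx=\beta\,dz+O(r^{-1})|dz|,\qquad d(\nabla u)=\beta^{-1}dz+O(r^{-1})|dz|,
$$
and $|x|\sim\beta r$. If $\alpha>0$, we obtain
$$
dx=\ell\,dz+O(1)|dz|,\qquad d(\nabla u)=\ell^{-1}dz+O(\ell^{-2})|dz|,
$$
and $\ell\sim\alpha\log|x|$. Item 3 follows in both cases.
\end{proof}

\subsection{Examples}

\begin{example}\label{exlog}
The field $\nu=(-z,1+\tau)$, $\tau>0$, has $F=\tau$ and gives
$$
q=\left(z\log r,\ r^2/2\right).
$$
This is one of the rotational surfaces (see \cite{AMMsing}). It is a graph over the punctured plane, and its end has $\alpha=1$. Replacing $z$ by $z^m$, here or in the paraboloid $\nu=(-z,1)$, gives ends of every multiplicity.
\end{example}

\begin{example}\label{exsharp}
Take $\eta=-z+\tau$ and $w=1+e^{-\tau}\cos\theta$. By \eqref{Gstandard}, $F>0$ for large $r$. Both $w\eta_\tau-w_\tau\eta$ and $\Im(\bar\eta\eta_\tau)$ have mean zero in $\theta$, so \eqref{components} defines a single-valued immersion. It is a standard end with $m=1$, $\alpha=0$ and $\beta=1$. Since
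$$
\det D^2u=w^{-4}=1-4r^{-1}\cos\theta+O(r^{-2}),
$$
the error term $O(|x|^{-1})$ of Proposition \ref{shape} cannot be improved.
\end{example}

\section{Affine complete ends}

In this section we show that the coefficients of \eqref{structure} decay fast enough to exclude an essential singularity.

Let $E$ be affine complete. Attach a disc to $E$ and extend $g$ smoothly over it. By Theorem \ref{Huber}, the resulting surface is conformally $\C$, so that $E$ contains a set $\{|z|\geq r_0\}$, and
\begin{equation}\label{integrals}
\int_{|z|\geq r_0}|c|^2<\infty,\qquad \int_{D}|a|\le C\rho
\end{equation}
for every disc $D\subset E$ of radius $\rho$. The second inequality holds because the integral of $|z-\zeta|^{-1}$ over $D$ is at most $2\pi\rho$.

\begin{lemma}\label{decay}
The function $Q=|a|+|c|+|b|^{1/2}$ satisfies $Q(z)\le C/|z|$.
\end{lemma}

\begin{proof}
Suppose that $|z_j|Q(z_j)\to\infty$, so that $z_j\to\infty$. Let $D_j$ be the disc with center $z_j$ and radius $|z_j|/2$, and let $y_j$ maximize $Q\cdot\operatorname{dist}(\cdot,\partial D_j)$ in $D_j$. Put $\lambda_j=Q(y_j)$ and $\delta_j=\operatorname{dist}(y_j,\partial D_j)$. Then $\lambda_j\delta_j\to\infty$, and $Q\le2\lambda_j$ within distance $\delta_j/2$ of $y_j$. The functions
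$$
(a_j,c_j,b_j)(\zeta)=\left(\frac a{\lambda_j},\frac c{\lambda_j},\frac b{\lambda_j^2}\right)\left(y_j+\frac{\zeta}{\lambda_j}\right)
$$
solve \eqref{compatibility} and are uniformly bounded on discs that exhaust $\C$. Their $\bar\partial$-derivatives are then bounded too, which gives uniform local H\"older bounds. So a subsequence converges locally uniformly to a bounded weak solution $(a_*,c_*,b_*)$ of \eqref{compatibility} on $\C$, with $|a_*|+|c_*|+|b_*|^{1/2}=1$ at the origin.

The integral of $|c|^2$ is invariant under the rescaling, and $\int_{D_j}|c|^2\to0$. Hence $c_*=0$. By \eqref{compatibility}, $b_*=0$ and $a_*$ is holomorphic, thus constant. The second inequality of \eqref{integrals} is also invariant, so $\pi\rho^2|a_*|\le C\rho$ for all $\rho$. Then $a_*=0$, a contradiction.
\end{proof}

\begin{proposition}\label{affinecomplete}
An affine complete end is regular.
\end{proposition}

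\begin{proof}
Put $\psi=z\varphi$. By \eqref{structure} and Lemma \ref{decay},
$$
\nu_\tau=\psi+\bar\psi,\qquad |\psi_\tau|=|\psi+z^2\varphi_z|\le C(|\psi|+|\nu|).
$$
Gronwall's inequality along the rays gives $|\psi|+|\nu|\le Cr^C$. So the holomorphic map $\varphi$ has at most a pole at infinity.
\end{proof}

\section{Euclidean complete ends}

In this section $E$ is Euclidean complete, and $E_0=S^1\times[0,1]$ is a fixed collar of its boundary. Only the positivity of the principal curvatures is used in the first two subsections.

\subsection{Convex caps}

For an interior point $p$, let $h=n(p)\cdot(q-q(p))$ be the height over the tangent plane at $p$. For $t>0$, let $U_t$ be the component of $\{h<t\}$ containing $p$. Let $t(p)>0$ be the supremum of those $t$ for which $\overline{U_t}$ is compact, misses $\partial E$ and contains no critical point of $h$ other than $p$. It is finite, because $h$ is bounded on a path from $p$ to $\partial E$. We call $U(p)=U_{t(p)}$ the {\it cap} of $p$.

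The first two items of the next lemma come from the classical argument of Stoker and van Heijenoort \cite{vH}.

\begin{lemma}\label{caps}
The caps have the following properties.
\begin{enumerate}
\item For $t<t(p)$, $q$ embeds $U_t$, and the image together with a planar disc at height $t$ bounds a convex body $B_t$.
\item The closure of $U(p)$ meets $\partial E$.
\item The map $n$ is injective on $U(p)$. Its image omits $-n(p)$ and contains the shortest arc from $n(p)$ to each of its points.
\item There is $\kappa>0$ such that $n(U(p)\cap E_0)$ has area at least $\kappa$ for all $p\notin E_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t<t(p)$, the set $\overline{U_t}$ is a disc filled by $p$ and by closed level curves of $h$. Their images are plane curves with non-vanishing curvature. Those near $p$ have rotation index one, hence all do, and they are embedded and convex. The solid that they bound is locally convex, and therefore convex. This proves item 1.

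Fix $t_0<t(p)$. For $t_0<t<t(p)$, the homothety with center $q(p)$ and ratio $t_0/t$ maps $B_t$ into $B_{t_0}$. So the bodies $B_t$ are uniformly bounded. Their sections by planes through the normal line at $p$ join $p$ to every point of $U(p)$ by convex arcs of bounded length. By completeness, $\overline{U(p)}$ is compact.

If $\overline{U(p)}$ misses $\partial E$, then by the definition of $t(p)$ it contains a critical point of $h$ at height $t(p)$. All critical points of $h$ are non-degenerate extrema, so this one is a maximum. The level curves of $U(p)$ then shrink to it, and $\overline{U(p)}$ is a closed surface contained in $E$. This is impossible, and item 2 follows.

The injectivity of $n$ follows from strict convexity, and $-n(p)$ is omitted because $p$ is the only critical point of $h$ in $U(p)$. Let $p'\in U_t$ with $t<t(p)$, and let $v$ be a unit vector that is a combination of $n(p)$ and $n(p')$ with positive coefficients. Let $y$ minimize $v\cdot y$ on $B_t$. Then $v\cdot y\le v\cdot q(p')$ and $n(p')\cdot y\geq n(p')\cdot q(p')$, so the height of $y$ is at most $h(p')<t$. Thus $y\in q(U_t)$, and the normal at $y$ is $v$. This proves item 3.

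Suppose that item 4 fails along a sequence $p_j$, with $n(p_j)\to v$. The function $v\cdot q$ has finitely many critical points in $E_0$, so some circle $S^1\times\{\delta\}$, $0<\delta<1$, contains none. By item 2, $U(p_j)$ meets this circle at a point $p_j'$, and we may assume that $p'_j\to p'$.

Complete $v\cdot q$ to a chart near $p'$ by a function $\chi$. For large $j$, the functions $h_j=n(p_j)\cdot q$ and $\chi$ also form charts on a fixed neighborhood of $p'$. For a small fixed $\varepsilon$, the rectangle
$$
h_j(p'_j)-\varepsilon<h_j\le h_j(p'_j),\qquad|\chi-\chi(p'_j)|<\varepsilon
$$
is connected and contains $p'_j$, so it lies in $U(p_j)\cap E_0$. The area of its image under $n$ is bounded below, a contradiction.
\end{proof}

\begin{lemma}\label{proper}
The immersion $q$ is proper.
\end{lemma}

\begin{proof}
Let $p\notin E_0$ and $\gamma=\kappa/(4\pi)$. By item 4 of Lemma \ref{caps}, there is $p'\in U(p)\cap E_0$ with $1+n(p)\cdot n(p')\geq\gamma$. Choose $t$ with $h(p')<t<t(p)$ and put $v=n(p)+n(p')$, so that $v\cdot n(p)=v\cdot n(p')\geq\gamma$.

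Let $\Lambda$ be the length of the segment from $q(p)$ to $q(p')$. For $y$ on this segment, let $\lambda(y)$ be the largest $\lambda\ge0$ with $y-\lambda v\in B_t$. This function is concave and continuous, and it vanishes at both endpoints. It is at most $\Lambda/\gamma$, because heights are non-negative on $B_t$.

The points $y-\lambda(y)v$ lie on $\partial B_t$ at height less than $t$. So they form a path in $U_t$ from $p$ to $p'$, of length at most $(1+4/\gamma)\Lambda$. Hence the intrinsic distance from $p$ to $E_0$ is at most $C(1+|q(p)|)$, and completeness gives the lemma.
\end{proof}

\subsection{Shadow boundaries}

\begin{lemma}\label{meancurvature}
Let $dA$ be the Euclidean area element. For $\rho\geq1$,
$$
\int_{|q|\le\rho}(k_1+k_2)\,dA\le C\rho .
$$
\end{lemma}

\begin{proof}
Give $E$ the metric $\sigma=dn\cdot dn$, for which $n$ is a local isometry to the unit sphere. The eigenvalues of $\mathrm{II}$ with respect to $\sigma$ are $1/k_1$ and $1/k_2$, so
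$$
(k_1+k_2)\,dA=\operatorname{tr}_\sigma\mathrm{II}\ dA_\sigma .
$$
For $p\notin E_0$, let $\Theta_p$ be the set of $\sigma$-unit vectors at $p$ whose geodesic reaches $\Gamma=S^1\times\{1\}$ in time less than $\pi$. On the sphere, the half great circles leaving a point in a set of directions of measure $\omega$ cover an area $2\omega$. By items 3 and 4 of Lemma \ref{caps}, $\Theta_p$ therefore has measure at least $\kappa/2$. Since $\mathrm{II}$ is positive definite, it follows that
$$
\operatorname{tr}_\sigma\mathrm{II}(p)\le C\int_{\Theta_p}\mathrm{II}(v,v)\,dv,
$$
with $C$ depending only on $\kappa$.

We integrate this over $\{|q|\le\rho\}\setminus E_0$ and apply Santal\'o's formula, reversing each geodesic at its first contact with $\Gamma$. In terms of the arc length on $\Gamma$, the angle with $\Gamma$ and the time, the Liouville measure has density at most one. So it suffices to bound
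\begin{equation}\label{alonggeodesic}
\int_{\{t\,:\,|q(\xi(t))|\le\rho\}}\mathrm{II}(\xi',\xi')\,dt
\end{equation}
by $C\rho$, for every unit speed $\sigma$-geodesic $\xi$ of length at most $\pi$.

Along $\xi$, the normal $n(t)$ describes a great circle, and $q'\cdot n=0$, $q'\cdot n'=-\mathrm{II}(\xi',\xi')$. Hence, for fixed $t_0$,
$$
\frac{d}{dt}\bigl(q\cdot n'(t_0)\bigr)=-\mathrm{II}(\xi',\xi')\cos(t-t_0).
$$
For $|t-t_0|\le\pi/4$ the function $q\cdot n'(t_0)$ is thus monotone, and it lies in $[-\rho,\rho]$ wherever $|q|\le\rho$. Such an interval contributes at most $2\sqrt2\,\rho$ to \eqref{alonggeodesic}, and two of them cover $\xi$.
\end{proof}

\begin{lemma}\label{shadow}
For almost every $e\in S^2$, the shadow boundary $Z_e=\{e\cdot n=0\}$ contains at most finitely many disjoint divergent arcs.
\end{lemma}

\begin{proof}
The function $|q|$ is proper and has gradient of length at most one. By Lemma \ref{meancurvature} and the coarea formula, it has regular values $\rho_j\to\infty$ such that the integral of $k_1+k_2$ over $\Gamma_j=\{|q|=\rho_j\}$ is bounded. Then the spherical curves $n|_{\Gamma_j}$ have bounded length. By Crofton's formula,
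$$
\int_{S^2}\#(Z_e\cap\Gamma_j)\,de=4\operatorname{length}(n|_{\Gamma_j})\le C .
$$
By Fatou's lemma, $\liminf_j\#(Z_e\cap\Gamma_j)$ is finite for almost every $e$. This bounds the number of disjoint divergent arcs, since each of them meets $\Gamma_j$ for all large $j$.
\end{proof}

\subsection{The conformal type}

\begin{proposition}\label{euclideancomplete}
A Euclidean complete end is regular.
\end{proposition}

\begin{proof}
Write $E=\{1\le|z|<R\}$ and choose three independent vectors $e$ as in Lemma \ref{shadow}. Each $Z_e$ is the zero set of the harmonic function $e\cdot\nu$, and it is a smooth curve because $n$ is a local diffeomorphism. After shrinking $E$, it meets the boundary circle in finitely many points, by analyticity. By the maximum principle it has at most one closed component. Hence $Z_e$ has finitely many components and finitely many ends.

Theorem \ref{finitetype} now applies to those of the three functions $e\cdot\nu$ that are not constant, and its conclusions are trivial for the others. If $R=\infty$, it says that the end is regular.

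Suppose that $R<\infty$. Write $\nu=\Re\Phi$ on the upper half of the annulus. A conformal map of this half onto the disc extends across the open outer arc, so Theorem \ref{angular} is available on that arc. The real parts of the three functions $e\cdot\Phi$ have angular limits almost everywhere on it. By item 1 of Theorem \ref{angular}, $\Phi$ has finite angular limits almost everywhere on the arc.

By item 2, at almost every point of the arc $\Phi$ is bounded and $|\Phi'|^2$ is integrable on the Stolz triangle. Then $|\Phi\times\Phi'|^2$ is integrable there too. Using item 2 again, $\int\Phi\times d\Phi$ has finite angular limits almost everywhere on the arc, and by \eqref{Weierstrass} so has $q$. This contradicts Lemma \ref{proper}.
\end{proof}

\section{The exterior Bernstein theorem}

\subsection{Complete ends}

\begin{theorem}\label{main}
For an end of a locally strongly convex affine maximal surface in $\R^3$, the following are equivalent:
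\begin{enumerate}
\item it is Euclidean complete;
\item it is affine complete;
\item it is standard.
\end{enumerate}
In particular, every complete end is regular and proper.
\end{theorem}

\begin{proof}
By Propositions \ref{euclideancomplete} and \ref{affinecomplete}, an end that is complete in either sense is regular. It is then standard by Proposition \ref{normalform}. The converse implications are in Proposition \ref{shape}.
\end{proof}

Following \cite{AMM09}, an {\it affine maximal map} is a map $q$ of a connected Riemann surface given by Lelieuvre's formulas, where $\nu$ is harmonic and $F$ is only required not to vanish identically. Its singular set is $\{F=0\}$. It is {\it complete} if this set is compact and divergent paths have infinite length for $|F||dz|^2$.

\begin{corollary}\label{maps}
An affine maximal map with compact singular set is complete if and only if divergent paths have infinite Euclidean length. In this case it is defined on a compact Riemann surface minus finitely many points, and $\nu_z\,dz$ is meromorphic at these points.
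\end{corollary}

\begin{proof}
Both metrics have non-negative curvature outside the singular set. If one of them is complete, we modify it on a compact set and apply Theorem \ref{Huber}. So the complement of a compact set is a finite union of annuli. On each of them we may assume that $F>0$, since changing the sign of $\nu$ does not change $q$. Now apply Theorem \ref{main}.
\end{proof}

The regularity hypothesis can therefore be removed from the results on complete maps in \cite{AMM11} and \cite{Matsumoto}. For instance, it is shown in \cite{AMM11} that a complete regular affine maximal map whose only end is embedded is an elliptic paraboloid. This now holds for all complete maps.

The theorems of \cite{TW00}, \cite{LJ} and \cite{TW02} for surfaces follow as well. An affine maximal surface without boundary or singularities is not compact, since $\nu$ is harmonic and non-constant. If it is complete in either sense, it is complete in both. By Stoker's theorem (see \cite{vH}) it is then an embedded plane, so it has a single end, which is embedded.

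\subsection{Solutions on exterior domains}

\begin{theorem}\label{exterior}
Let $u$ be a smooth solution of \eqref{AM}, with $D^2u>0$, outside a compact subset of $\R^2$. There is a positive definite matrix $A$ such that, as $|x|\to\infty$, either
\begin{enumerate}
\item $D^2u(x)=A+O(|x|^{-1})$, or
\item $(\log|x|)^2D^2u(x)\to A$.
\end{enumerate}
Both cases occur, and the exponent in the first one is optimal.
\end{theorem}

\begin{proof}
The graph of $u$ over the complement of a large open disc is a Euclidean complete end. So it is standard, and it has multiplicity one because it is embedded.

The space $V$ spanned by the components of $\nu$ thus contains a single line of functions of degree zero, and all its other non-zero elements have degree one. The component $\nu_3=w$ of \eqref{graph} is positive, so it spans this line. Hence $\nu_1$ and $\nu_2$ have independent leading terms of degree one, and \eqref{standard} is reached by a matrix $L$ that acts on $(\nu_1,\nu_2)$ and fixes $\nu_3$. By \eqref{Gstandard} and the positivity of $w$, we have $\det L>0$.

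Such a change amounts to a linear substitution in $x$ and the multiplication of $u$ by a positive constant. The alternative is then item 3 of Proposition \ref{shape}. The last assertion follows from Examples \ref{exlog} and \ref{exsharp}.
\end{proof}

When $u$ is defined on the whole plane, a single integral decides between the two cases.

\begin{corollary}
Let $u$ be smooth on $\R^2$, with $D^2u>0$, and suppose that the affine mean curvature $H$ of its graph has compact support. Then $\int_{\R^2}H\,dx\le0$, with equality if and only if $u$ is in the first case of Theorem \ref{exterior}.
\end{corollary}

\begin{proof}
By \eqref{graph}, $w\,dA_g=dx$. Since $\Delta_gw=-2Hw$ and $w=\alpha\tau+\beta+O(r^{-1})$ on the end,
$$
-2\int_{\R^2}H\,dx=\lim_{\tau\to\infty}\int_0^{2\pi}w_\tau\,d\theta=2\pi\alpha .
$$
Here $\alpha\geq0$, and $\alpha=0$ is the first case.
\end{proof}

\end{document}
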